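\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MPH}{\mathcal{MPH}}
\newcommand{\PH}{\mathcal{PH}}
\newcommand{\XOS}{\mathcal{XOS}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Optimal Welfare Approximation in the $\MPH$ Hierarchy,\\ and the Level of Low-Rank Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feige, Feldman, Immorlica, Izsak, Lucier and Syrgkanis introduced the $\MPH$ hierarchy of valuations with complements, and gave a $(k+1)$-approximation for welfare maximization at its $k$th level. We determine the optimal ratio for every $k$: it is $k/(1-e^{-k})$. An oblivious rounding of the configuration LP attains this ratio. The LP has a matching integrality gap, and any better ratio requires exponential communication and is NP-hard to achieve for explicitly given valuations.

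The same authors conjectured that every monotone function of hypergraph rank $k$ lies at level $O(k^2)$. We disprove this at the first open rank. There are monotone functions of rank $3$ on $m$ items that cannot even be approximated below level $\Omega(\log m/\log\log m)$. This is optimal up to the $\log\log m$ factor, as rank $k$ always implies level $O(k^3\log m)$.
\end{abstract}

\section{Introduction}

A combinatorial auction divides a set $M$ of $m$ items among $n$ agents. Agent $i$ has value $v_i(S)$ for the bundle $S$, and the goal is to choose disjoint bundles $X_1,\dots,X_n$ of maximum \emph{welfare} $\sum_i v_i(X_i)$. How well this can be done depends on the extent to which items complement each other. Feige et al.~\cite{FFIILS} proposed to measure this by the level of a valuation in the $\MPH$ hierarchy, and showed that at level $k$ the welfare can be approximated within a ratio of $k+1$.

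Two questions arise. The first is what the correct ratio is. It is known to be $e/(e-1)$ at level $1$, while for larger $k$ the integrality gap exhibited in~\cite{FFIILS} is $k-1+1/k$. We show that the answer is $k/(1-e^{-k})$ for every $k$. For example, the ratio at level $2$ drops from $3$ to $2.313\ldots$, and at level $3$ from $4$ to $3.157\ldots$

The second question is which valuations lie at low levels. The central conjecture of~\cite{FFIILS} says that a monotone valuation built from interactions among at most $k$ items, whether positive or negative, lies at level $O(k^2)$. We show that no bound in terms of $k$ alone is possible.

\subsection{The $\MPH$ Hierarchy}

All valuations $v:2^M\to\R_{\ge0}$ are monotone and satisfy $v(\emptyset)=0$. Each has a unique \emph{hypergraph representation} $h$, defined by $v(S)=\sum_{e\subseteq S}h(e)$. The \emph{rank} of $v$ is the largest $|e|$ with $h(e)\neq0$. A function is in $\PH$-$k$ if it has rank at most $k$ and $h\ge0$. It is in $\MPH$-$k$ if it is a pointwise maximum of $\PH$-$k$ functions. Thus $\MPH$-$1$ is the class $\XOS$. A function $f'$ \emph{approximates} $f$ within a ratio of $\rho$ if some positive multiple of $f'$ lies between $f/\rho$ and $f$.

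The \emph{configuration LP} maximizes $\sum_{i,S}x_{i,S}\,v_i(S)$ over $x\ge0$ subject to
\[
\sum_S x_{i,S}\le1\quad\text{for every agent } i,\qquad\qquad
\sum_i\sum_{S\ni j}x_{i,S}\le1\quad\text{for every item } j .
\]
Its value is at least the optimal welfare. An optimal solution of polynomial support can be found in polynomial time with \emph{demand queries}, which ask an agent for a most profitable bundle at given item prices~\cite{DNS}.

\subsection{Related Work}

\paragraph{Expressiveness.}
It is proved in~\cite{FFIILS} that monotone functions of rank $2$ are in $\MPH$-$2$, and that symmetric monotone functions of rank $k$ are in $\MPH$-$3k^2$. That paper also shows that the analogue of its conjecture fails without monotonicity. To obtain a monotone counterexample we borrow from communication complexity. Lemma~\ref{l:rect} adapts the decomposition of rectangles into dense pieces due to G\"o\"os, Lovett, Meka, Watson and Zuckerman~\cite{GLMWZ} and to Kothari, Meka and Raghavendra~\cite{KMR}, who used it to lift pseudo-distributions. Our upper bound uses a real-valued form of the relation between degree and fractional block sensitivity~\cite{KT}, which we prove by the method of Anshu, Ben-David and Kundu~\cite{ABK}.

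\paragraph{Welfare approximation.}
For $\XOS$ the ratio $e/(e-1)$ is achievable~\cite{DS,Fei09} and optimal~\cite{DNS}. For $\PH$-$k$, which has no substitutes, Abraham et al.~\cite{ABDR} obtain ratio $k$. For $\MPH$-$k$ with $k\ge2$ we know of no earlier improvement on $k+1$. Lower bounds were inherited from $k$-set packing: an integrality gap of $k-1+1/k$ when $k-1$ is a prime power (see~\cite{CL}), and, recently, hardness $k/(4+\varepsilon)$ for large $k$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{SP}. Our lower bounds combine the reductions of~\cite{Nis,DNS} with a majorization argument.

The quantity $(1-e^{-k})/k$ is familiar from contention resolution with \emph{independent} requests for at most $k$ items~\cite{BGMS}, and MacRury, Nuti and Vondr\'ak~\cite{MNV} recently extended it to $k$-matchoids. In an auction, however, the different requests of one agent exclude each other. Ma, MacRury and Zhang~\cite{MMZ} showed that this correlation can lower the achievable guarantee. In their \emph{random-element} model they beat $1/(k+1)$ with a random-order scheme, obtaining about $0.397$ for $k=2$, whereas $(1-e^{-2})/2\approx0.432$. We overcome the correlation by letting each item rank the agents differently. The analysis rests on a convexity theorem of Busemann~\cite{Bus} and Ball~\cite{Ball}.

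\section{Summary of Results}

\paragraph{Expressiveness.}
Our first theorem refutes Conjecture~2.6 of~\cite{FFIILS}, even in an approximate sense and at the smallest possible rank.

\begin{theorem}\label{t:counter}
There is a constant $c>0$ such that for every sufficiently large $m$, some monotone function of rank $3$ on $m$ items is not approximated within a ratio of $m^{1/100}$ by any function in $\MPH$-$R$ with $R\le c\log m/\log\log m$.
\end{theorem}

\begin{theorem}\label{t:upper}
Every monotone function of rank $k$ on $m\ge2$ items is in $\MPH$-$O(k^3\log m)$.
\end{theorem}

\paragraph{Applications.}
Our main result is the exact threshold for welfare maximization. Write
\[
\alpha(k)=\frac{1-e^{-k}}{k}=\int_0^1e^{-kt}\,dt .
\]

\begin{theorem}\label{t:alg}
There is a randomized polynomial time algorithm that rounds any feasible solution of the configuration LP, without access to the valuations or to $k$, with the following guarantee. If all valuations are in $\MPH$-$k$, then the expected welfare is at least $\alpha(k)$ times the value of the solution. Hence, with demand queries, welfare can be approximated within a ratio of $k/(1-e^{-k})$.
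\end{theorem}

\begin{theorem}\label{t:hard}
Fix $k\ge1$ and $\delta>0$, and consider $\MPH$-$k$ valuations.
\begin{enumerate}
\item There are instances whose optimal welfare is less than $\alpha(k)+\delta$ times the value of the configuration LP.
\item For some constant number of agents, every randomized protocol whose expected welfare is always at least $\alpha(k)+\delta$ times the optimum communicates $2^{\Omega(m)}$ bits.
\item It is NP-hard to find an allocation with at least $\alpha(k)+\delta$ times the optimal welfare, even if all agents have the same valuation, given explicitly as a list of positive hypergraphs.
\end{enumerate}
\end{theorem}

Demand queries to an explicit list can be answered in polynomial time \cite[Appendix~B]{FFIILS}. So Theorem~\ref{t:alg} matches all three bounds.

The conjecture would have implied an $O(k^2)$-approximation for valuations of rank $k$. This consequence is true nonetheless.

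\begin{prop}\label{p:rank}
If all valuations are monotone and have rank at most $k$, then welfare can be approximated within a ratio of $36k^2$ with demand queries.
\end{prop}

\paragraph{Remarks.}
The guarantee behind Theorem~\ref{t:alg} holds for each set of requested items separately (Proposition~\ref{p:round}). It therefore gives an offline contention resolution scheme with guarantee $\alpha(k)$ in the random-element model of~\cite{MMZ}. For $n$ agents the guarantee improves to $(1-(1-k/n)_+^n)/k$, up to an arbitrarily small loss, where $y_+=\max(y,0)$. We do not claim that this refinement is tight for every $n$. We leave open the $\log\log m$ factor between Theorems~\ref{t:counter} and~\ref{t:upper}, and we do not address the price of anarchy bounds of~\cite{FFIILS}.

\section{Proofs}

We prove Theorems~\ref{t:counter} and~\ref{t:alg} here, in two independent subsections. Appendix~\ref{a:norm} supplies two details of the rounding. Theorem~\ref{t:hard} is proved in Appendix~\ref{a:hard}, and Theorem~\ref{t:upper} and Proposition~\ref{p:rank} in Appendix~\ref{a:upper}.

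\subsection{Positive lower envelopes}

A \emph{positive lower envelope} of rank $R$ of $f$ on $S$ is a $\PH$-$R$ function $g$ on the subsets of $S$ with $g\le f$ and $g(S)=f(S)$. A monotone $f$ is in $\MPH$-$R$ if and only if it has such an envelope on every $S$ \cite[Proposition~3.1]{FFIILS}. The following criterion rules out envelopes.

\begin{lemma}\label{l:cover}
Let $\mathcal T$ be a family of sets such that every nonempty set of at most $R$ items is contained in a member of $\mathcal T$. If $f'\in\MPH$-$R$ approximates $f$ within a ratio of $\rho$, then $f(M)\le\rho\sum_{T\in\mathcal T}f(T)$.
\end{lemma}

\begin{proof}
Scale $f'$ so that $f/\rho\le f'\le f$, and let $g$ be an envelope of rank $R$ of $f'$ on $M$. Every hyperedge of $g$ has nonnegative weight and lies in some $T\in\mathcal T$. Hence $f(M)/\rho\le g(M)\le\sum_Tg(T)\le\sum_Tf(T)$.
\end{proof}

\subsection{A function of rank 3 at a high level (Proof of Theorem~\ref{t:counter})}

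We put signed weights on triples of items. The weights have average about $1$, but almost cancel on each set of a small family $\mathcal T$ as in Lemma~\ref{l:cover}. The main difficulty is monotonicity: after one item is fixed, the weights must have an almost nonnegative sum over every rectangle of pairs. We begin with a lemma that provides this.

\paragraph{Almost nonnegativity on rectangles.}
Let $q\ge5$ be a prime, $\Sigma=\F_q^{24}$ and $Q=|\Sigma|=q^{24}$. Let $I$ be an index set with $|I|\le q$. Call a family $b=(b_\xi)_{\xi\in I}$ of $\Sigma$-valued random variables \emph{$d$-uniform} if any $d$ or fewer of them are independent and uniform. Write $b_J=(b_\xi)_{\xi\in J}$.

For $\xi\in I$, let $\sigma_\xi:\Sigma\times\Sigma\to[-1,q-1]$ satisfy
\begin{equation}\label{e:spec}
\bigl|\E_{\beta,\gamma}\,F(\beta)\,\sigma_\xi(\beta,\gamma)\,G(\gamma)\bigr|\le q^{-11}\,\|F\|_2\|G\|_2
\qquad\text{for all }F,G:\Sigma\to\R,
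\end{equation}
where expectations and norms refer to the uniform measure. Let $b$ and $c$ be families defined on finite probability spaces $\Omega_1$ and $\Omega_2$. On the product space put
\[
s_\xi=\sigma_\xi(b_\xi,c_\xi),\qquad s_U=\prod_{\xi\in U}s_\xi,\qquad K_r=\sum_{U\subseteq I,\ |U|\le r}s_U .
\]

\begin{lemma}\label{l:rect}
Let $X\subseteq\Omega_1$ and $Y\subseteq\Omega_2$.
\begin{enumerate}
\item[(i)] If $b$ and $c$ are $|U|$-uniform, then $|\E[\one_X\one_Ys_U]|\le q^{-11|U|}\sqrt{\Pr[X]\Pr[Y]}$.
\item[(ii)] If $b$ and $c$ are $2r$-uniform, then $\E[\one_X\one_YK_r]\ge-q^{-r}\sqrt{\Pr[X]\Pr[Y]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta,\gamma\in\Sigma^U$ let $F_U(\beta)=\Pr[X\mid b_U=\beta]$ and $G_U(\gamma)=\Pr[Y\mid c_U=\gamma]$. Operator norms multiply under tensor products, so \eqref{e:spec} gives
\begin{equation}\label{e:tensor}
|\E[\one_X\one_Ys_U]|\le q^{-11|U|}\,\|F_U\|_2\|G_U\|_2 .
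\end{equation}
Since $\|F_U\|_2^2\le\Pr[X]\cdot\max F_U\le\Pr[X]$, and similarly for $G_U$, part (i) follows.

We prove (ii) by induction on $r$, and for fixed $r$ by induction on $|X|+|Y|$. The claim is trivial if $r=0$ or $\Pr[X]\Pr[Y]=0$. Call $X$ \emph{dense} if $\Pr[b_J=\beta\mid X]\le Q^{-3|J|/4}$ for all $J$ with $1\le|J|\le r$ and all $\beta\in\Sigma^J$. Define density of $Y$ in the same way.

Suppose that both sets are dense. For $|U|\le r$ we have $\max F_U\le Q^{|U|/4}\Pr[X]$, so $\|F_U\|_2\le q^{3|U|}\Pr[X]$, and similarly for $G_U$. There are at most $q^u$ sets $U$ of size $u$. Thus \eqref{e:tensor} gives
\[
\E[\one_X\one_YK_r]\ge\Pr[X]\Pr[Y]\Bigl(1-\sum_{u\ge1}q^{u}q^{-5u}\Bigr)\ge0 .
\]

Otherwise, by symmetry, assume that $X$ is not dense. Then there are $J$ of size $j\in[1,r]$ and $\beta\in\Sigma^J$ such that $X'=X\cap\{b_J=\beta\}$ satisfies
\begin{equation}\label{e:heavy}
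\Pr[X']>Q^{-3j/4}\Pr[X].
\end{equation}
Splitting each set in the definition of $K_r$ into its parts inside and outside $J$, we get
\[
K_r=\prod_{\xi\in J}(1+s_\xi)\sum_{\substack{U\subseteq I\setminus J\\ |U|\le r-j}}s_U
\;+\;\sum_{V\subseteq J}s_V\sum_{\substack{U\subseteq I\setminus J\\ r-j<|U|\le r-|V|}}s_U .
\]
Fix $\gamma\in\Sigma^J$ and condition on $b_J=\beta$ and $c_J=\gamma$. The product $\prod_{\xi\in J}(1+s_\xi)$ becomes a constant in $[0,q^j]$. The $s_V$ become constants with $\sum_V|s_V|\le q^j$. The variables indexed by $I\setminus J$ are $(2r-j)$-uniform, and $2r-j\ge\max\{r,2(r-j)\}$. We may therefore apply the induction hypothesis to the first term and (i) to the second. As $\sum_{u>r-j}q^{-10u}\le q^{-(r-j)}$, we obtain
\[
\E[\one_{X'}\one_YK_r\mid b_J=\beta,\ c_J=\gamma]\ge-2q^{2j-r}\sqrt{Q^j\Pr[X']\cdot\Pr[Y\mid c_J=\gamma]} .
\]
Multiply by $\Pr[b_J=\beta]=Q^{-j}$ and average over $\gamma$, using concavity of the square root. By \eqref{e:heavy}, $\sqrt{\Pr[X']}\le Q^{3j/8}\Pr[X']/\sqrt{\Pr[X]}$. Hence
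\begin{align*}
\E[\one_{X'}\one_YK_r]&\ge-2q^{2j-r}Q^{-j/2}\sqrt{\Pr[X']\Pr[Y]}\\
&\ge-2q^{-j-r}\frac{\Pr[X']}{\sqrt{\Pr[X]}}\sqrt{\Pr[Y]}
\;\ge\;-q^{-r}\frac{\Pr[X']}{2\sqrt{\Pr[X]}}\sqrt{\Pr[Y]} .
\end{align*}
The inner induction hypothesis, applied to $X\setminus X'$, gives
\[
\E[\one_{X\setminus X'}\one_YK_r]\ge-q^{-r}\sqrt{\Pr[X]-\Pr[X']}\sqrt{\Pr[Y]}
\ge-q^{-r}\Bigl(\sqrt{\Pr[X]}-\frac{\Pr[X']}{2\sqrt{\Pr[X]}}\Bigr)\sqrt{\Pr[Y]} .
\]
Adding the last two bounds proves (ii).
\end{proof}

\paragraph{The function.}
Let $r\ge50$, and choose a prime $q$ with $r^4<q\le2r^4$. Consider the maps $\F_q\to\Sigma$ whose $24$ coordinates are polynomials of degree less than $2r$. The items are three disjoint copies $A,B,C$ of this set of maps, so their number is $m_r=3q^{48r}$. By interpolation, the values of a uniformly random map form a $2r$-uniform family indexed by $I=\F_q$.

For $(a,b,c)\in A\times B\times C$, define the polynomial
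\[
p_{abc}(\xi)=\langle a(\xi),b(\xi)\rangle+\langle b(\xi),c(\xi)\rangle+\langle c(\xi),a(\xi)\rangle-\xi^{4r-1}.
\]
It has degree exactly $4r-1$, and hence fewer than $4r$ roots. Let $s_\xi=q-1$ if $p_{abc}(\xi)=0$ and $s_\xi=-1$ otherwise, and form $K_r=K_r(a,b,c)$ as above. With $a,b,c$ independent and uniform, set
\[
f(S)=\E\bigl[K_r(a,b,c)\,\one[a,b,c\in S]\bigr]+q^{-r}\bigl(\Pr[a\in S]+\Pr[b\in S]+\Pr[c\in S]\bigr).
\]
The hyperedges of $f$ are singletons and triples.

We check that Lemma~\ref{l:rect} applies once $a$ is fixed. Put $\omega=e^{2\pi i/q}$ and $u=a(\xi)$. Then $s_\xi=\sigma_\xi(b(\xi),c(\xi))$, where
\[
\sigma_\xi(\beta,\gamma)=\sum_{\lambda\in\F_q\setminus\{0\}}\omega^{\lambda(\langle\beta+u,\gamma+u\rangle-\langle u,u\rangle-\xi^{4r-1})}.
\]
Up to permuting rows and columns and multiplying by a scalar of modulus $1$, each summand is the character table of $\Sigma$. So each satisfies \eqref{e:spec} with the constant $Q^{-1/2}=q^{-12}$, and their sum satisfies \eqref{e:spec}. By symmetry the same holds when $b$ or $c$ is fixed.

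\paragraph{Monotonicity.}
Adding an item $a\in A\setminus S$ to $S$ increases $f$ by
\[
\frac1{|A|}\Bigl(\E_{b,c}\bigl[K_r(a,b,c)\,\one[b\in S]\,\one[c\in S]\bigr]+q^{-r}\Bigr),
\]
which is nonnegative by Lemma~\ref{l:rect}(ii). Items of $B$ and $C$ are treated in the same way. Moreover, Lemma~\ref{l:rect}(i) gives $f(M)\ge1-\sum_{u\ge1}q^{-10u}\ge1/2$.

\paragraph{The cover.}
Let $R=\lfloor r/50\rfloor$, and let $e$ be a nonempty set of at most $R$ items. It contains at most $R^3$ triples $(a,b,c)\in A\times B\times C$. As $4rR^3<q$, some $\xi\in\F_q$ is not a root of $p_{abc}$ for any of these triples. Label every item by its copy ($A$, $B$ or $C$) together with its value at $\xi$. Let $T(e)\supseteq e$ be the set of all items that share a label with an item of $e$. The family $\mathcal T$ of all sets $T(e)$ has size at most $q(3Q)^R\le q^{1+r/2}$.

The value $p_{abc}(\xi)$ depends only on the three labels. So $s_\xi=-1$ on every triple contained in $T=T(e)$. On such a triple the terms $s_U$ and $s_{U\cup\{\xi\}}$ cancel, which leaves
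\[
K_r=\sum_{|U|=r,\ \xi\notin U}s_U .
\]
Applying Lemma~\ref{l:rect}(i) for each $a\in T\cap A$ gives $f(T)\le q^rq^{-11r}+3q^{-r}\le4q^{-r}$.

By Lemma~\ref{l:cover}, a function in $\MPH$-$R$ can approximate $f$ only within a ratio of at least $q^{r/2-1}/8=m_r^{1/96-o(1)}$. Finally, $\log m_r=(192+o(1))\,r\log r$. Given a large $m$, take the largest $r$ with $m_r\le m$, and add $m-m_r$ items that do not affect $f$. Then $m=m_r^{1+o(1)}$ and $R=\Omega(\log m/\log\log m)$, and Theorem~\ref{t:counter} follows. \qed

\subsection{Algorithmic Welfare Maximization (Proof of Theorem~\ref{t:alg})}

Assume $n\ge2$, fix a feasible LP solution, and let $x_{ij}=\sum_{S\ni j}x_{i,S}$, so that $\sum_ix_{ij}\le1$. In~\cite{FFIILS}, every agent draws a tentative set, and contention is resolved by one random order of the agents. If $k$ competitors are each certain to request some item of a hyperedge, then the hyperedge survives with probability only $1/(k+1)$. We also give each agent one random time, but every item rescales these times by its own weights. We choose the weights item by item, and then combine the items of a hyperedge by a triangle inequality.

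\paragraph{A norm.}
For a vector $c\ge0$ of any finite dimension, let
\[
\varphi(c)=\prod_\ell(1-c_\ell)_+,\qquad\qquad
\|c\|=\Bigl(\int_0^\infty\varphi(tc)\,dt\Bigr)^{-1},
\]
with $\|0\|=0$. Clearly $\|\cdot\|$ is monotone and positively homogeneous, and zero coordinates do not affect it.

\begin{lemma}\label{l:norm}
For $a,b\ge0$ we have $\|a+b\|\le\|a\|+\|b\|$. Moreover, $\sum_\ell c_\ell\le\|c\|\le2\sum_\ell c_\ell$ for $c\ge0$.
\end{lemma}

Since $\varphi$ is log-concave, the triangle inequality is a special case of the Busemann--Ball theorem~\cite{Bus,Ball}. We recall its short proof in Appendix~\ref{a:norm}. The lower bound on $\|c\|$ holds because $\varphi(tc)\le e^{-t\sum c_\ell}$. The upper bound holds because the coordinate unit vectors have norm $2$. In particular, $\|\cdot\|$ is Lipschitz.

The rounding uses only times in $[0,1]$, and the next lemma bounds the resulting loss. For real $r>0$ define
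\[
\alpha_n(r)=\int_0^1(1-rt/n)_+^{n-1}\,dt=\frac{1-(1-r/n)_+^n}{r}.
\]

\begin{lemma}\label{l:trunc}
If $c\in\R_{\ge0}^{n-1}$ and $\|c\|\le r$, then $\int_0^1\varphi(tc)\,dt\ge\alpha_n(r)$.
\end{lemma}

\begin{proof}
Let $g(t)=\varphi(tc)^{1/(n-1)}$ and $h(t)=(1-rt/n)_+$. Then $g(0)=h(0)=1$ and $h$ is convex. The function $g$ is concave on the interval where it is positive, being a geometric mean of affine functions. Also $\int_0^\infty g^{n-1}\ge1/r=\int_0^\infty h^{n-1}$.

If $g(1)>h(1)$, then $g\ge h$ on $[0,1]$ and we are done. Suppose that $g(1)\le h(1)$. If $t\ge1$ and $g(t)>0$, then $0<g(1)\le1-r/n$, and concavity gives $g(t)\le1-t(1-g(1))\le h(t)$. So $g\le h$ on $[1,\infty)$. Subtracting the integrals over $[1,\infty)$ from those over $[0,\infty)$ proves the claim.
\end{proof}

\paragraph{Weights for one item.}
For a vector $w$, let $w_{-i}$ be $w$ with coordinate $i$ deleted.

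\begin{lemma}\label{l:weights}
Let $(x_i)_{i\in I}$ be positive numbers with $\sum_ix_i\le1$. There are positive weights $(w_i)_{i\in I}$ such that
\[
x_i\,\|w_{-i}\|\le w_i\qquad\text{for all }i\in I.
\]
For $\varepsilon>0$, positive weights with $x_i\|w_{-i}\|\le(1+\varepsilon)w_i$ can be computed in time polynomial in the input size and $\log(1/\varepsilon)$.
\end{lemma}

\begin{proof}
The case $|I|\le1$ is trivial. Otherwise, the map $w\mapsto(x_i\|w_{-i}\|)_{i\in I}$ is continuous and nonzero on the probability simplex. Normalize it and apply Brouwer's theorem. This gives $w$ in the simplex and $\lambda>0$ with $x_i\|w_{-i}\|=\lambda w_i$ for all $i$. If some $w_i$ were $0$, the left side would be positive, so all $w_i$ are positive. The function $\varphi(tw)$ decreases from $1$ to $0$, and therefore
\[
1=-\int_0^\infty\frac{d}{dt}\varphi(tw)\,dt\le\sum_iw_i\int_0^\infty\varphi(tw_{-i})\,dt
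=\sum_i\frac{w_i}{\|w_{-i}\|}=\frac1\lambda\sum_ix_i\le\frac1\lambda .
\]
Hence $\lambda\le1$. The constraints are convex in $w$, and Appendix~\ref{a:norm} shows how to solve them.
\end{proof}

\paragraph{Rounding the LP.}
\begin{enumerate}
\item For every item $j$, apply Lemma~\ref{l:weights} to the positive numbers among $x_{1j},\dots,x_{nj}$ to obtain weights $w_{ij}$. Put $w_{ij}=0$ if $x_{ij}=0$.
\item Independently, every agent $i$ draws a tentative set $S_i$, equal to $S$ with probability $x_{i,S}$ and empty with the remaining probability. The agent also draws an independent uniform time $t_i\in[0,1]$.
\item Among the agents $i$ with $j\in S_i$, item $j$ goes to the one that minimizes $t_i\,x_{ij}/w_{ij}$.
\end{enumerate}

\begin{prop}\label{p:round}
Let $x_{i,S}>0$ and $\emptyset\ne e\subseteq S$. Conditioned on $S_i=S$, agent $i$ receives all of $e$ with probability at least $\alpha_n(|e|)/(1+\varepsilon)$.
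\end{prop}

\begin{proof}
Condition also on $t_i=t$. An agent $\ell\ne i$ beats $i$ on an item $j\in e$ only if $j\in S_\ell$ and $t_\ell\,x_{\ell j}/w_{\ell j}\le t\,x_{ij}/w_{ij}$. The first event has probability $x_{\ell j}$ and is independent of $t_\ell$. So both occur with probability at most $t\,x_{ij}w_{\ell j}/w_{ij}$. By the union bound, $\ell$ beats $i$ somewhere in $e$ with probability at most $tc_\ell$, where
\[
c=\sum_{j\in e}\frac{x_{ij}}{w_{ij}}\,(w_{\ell j})_{\ell\ne i}\in\R_{\ge0}^{n-1}.
\]
These events are independent for different $\ell$. Hence $i$ receives all of $e$ with conditional probability at least $\varphi(tc)$.

By Lemma~\ref{l:weights}, each summand of $c$ has norm at most $1+\varepsilon$. So $\|c\|\le(1+\varepsilon)|e|$ by Lemma~\ref{l:norm}. Averaging over $t$ and applying Lemma~\ref{l:trunc} gives probability at least $\alpha_n((1+\varepsilon)|e|)$. This is at least $\alpha_n(|e|)/(1+\varepsilon)$, because $r\alpha_n(r)$ is nondecreasing.
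\end{proof}

The loss of $1+\varepsilon$ is absorbed by the difference between $\alpha_n$ and $\alpha$. For $1\le r\le m$ we have $(1-r/n)_+^n\le e^{-r-r^2/(2n)}\le e^{-r}(1-\frac1{3n})$, and therefore
\[
\alpha_n(r)\ge\alpha(r)\Bigl(1+\frac{e^{-m}}{3n}\Bigr).
\]
Take $\varepsilon=3^{-m}/(6n)$, which keeps the running time polynomial. Then the probability in Proposition~\ref{p:round} exceeds $\alpha(|e|)$, with enough room to sample using polynomially many random bits.

Now let $v_i\in\MPH$-$k$ and condition on $S_i=S$. Take an envelope of rank $k$ of $v_i$ on $S$. Agent $i$ receives each of its hyperedges with probability at least $\alpha(k)$, since $\alpha$ is decreasing. So the agent's expected value is at least $\alpha(k)v_i(S)$. Summing over $i$ and $S$ with weights $x_{i,S}$ proves Theorem~\ref{t:alg}. \qed

\appendix

\section{The norm and the computation of the weights}\label{a:norm}

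\paragraph{The triangle inequality in Lemma~\ref{l:norm}.}
We follow Busemann's argument. Let $a,b\neq0$. For $z\in(0,1)$ define $\sigma=\sigma(z)$ and $\tau=\tau(z)$ by
\[
\int_0^\sigma\varphi(ta)\,dt=\frac z{\|a\|},\qquad\int_0^\tau\varphi(tb)\,dt=\frac z{\|b\|}.
\]
These functions are increasing and continuously differentiable, with $\varphi(\sigma a)\sigma'=1/\|a\|$ and $\varphi(\tau b)\tau'=1/\|b\|$. Put $\lambda=\tau/(\sigma+\tau)$ and $\theta=\sigma\tau/(\sigma+\tau)$. Then
\[
\theta(a+b)=\lambda\,\sigma a+(1-\lambda)\,\tau b,\qquad
\theta'=\lambda^2\sigma'+(1-\lambda)^2\tau'\ge(\lambda\sigma')^\lambda\bigl((1-\lambda)\tau'\bigr)^{1-\lambda},
\]
by the weighted inequality of arithmetic and geometric means. Log-concavity of $\varphi$ and the weighted inequality of geometric and harmonic means give
\[
\varphi(\theta(a+b))\,\theta'\ge\Bigl(\frac\lambda{\|a\|}\Bigr)^{\lambda}\Bigl(\frac{1-\lambda}{\|b\|}\Bigr)^{1-\lambda}\ge\frac1{\|a\|+\|b\|}.
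\]
Integrating over $z\in(0,1)$ yields $1/\|a+b\|\ge1/(\|a\|+\|b\|)$. \qed

\paragraph{The computation in Lemma~\ref{l:weights}.}
Let $2\le|I|\le n$. The function $\Phi(w)=\max_i(x_i\|w_{-i}\|-w_i)$ is convex and Lipschitz, and we have shown that its minimum over the simplex is at most $0$. It can be evaluated exactly in polynomial time at rational points, because $1/\|c\|$ is the integral of an explicit polynomial over $[0,1/\max_\ell c_\ell]$. So the ellipsoid method \cite[Section~4.3]{GLS} finds a rational $w$ in the simplex with $\Phi(w)\le\eta$, in time polynomial in the input size and $\log(1/\eta)$.

Put $w'_i=w_i+\eta$. Then $w_i'\ge x_i/2$. This is clear if $w_i\ge1/2$, and otherwise $w'_i\ge x_i\|w_{-i}\|\ge x_i(1-w_i)$. By Lemma~\ref{l:norm},
\[
x_i\|w'_{-i}\|\le x_i\|w_{-i}\|+2n\eta x_i\le(1+4n\eta)\,w'_i .
\]
It remains to take $\eta=\varepsilon/(4n)$. \qed

\section{Integrality gap and hardness (Proof of Theorem~\ref{t:hard})}\label{a:hard}

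All three parts use the same valuations. Agent $i$ has a nonempty family $\A_i$ of sets of size $m/n$, and
\[
v_i(S)=\max_{A\in\A_i}\Bigl(\frac{|S\cap A|}{|A|}\Bigr)^k .
\]
The term for $A$ is the probability that $k$ independent uniform items of $A$ all lie in $S$. So it is in $\PH$-$k$, and $v_i\in\MPH$-$k$. The welfare is never more than $n$, and it can be made $n$ if the agents can choose disjoint sets from their families. Call the instance \emph{$\eta$-overlapping} if, for every $s\le n$, any sets chosen by $s$ distinct agents, one each, cover at most $(1-e^{-s/n}+\eta)m$ items.

\begin{lemma}\label{l:major}
An $\eta$-overlapping instance has optimal welfare at most $(\alpha(k)+k\eta)\,n$.
\end{lemma}

\begin{proof}
Given an allocation, write $v_i(X_i)=y_i^k$ with $y_i=|X_i\cap A_i|\,n/m$ and $A_i\in\A_i$. Order the agents so that $1\ge y_1\ge\dots\ge y_n$. Let $z_i=n\int_{(i-1)/n}^{i/n}e^{-t}dt$. The bundles are disjoint, so $\sum_{i\le s}(y_i-z_i)\le\eta n$ for every $s$. By convexity and summation by parts,
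\[
\sum_i(y_i^k-z_i^k)\le k\sum_iy_i^{k-1}(y_i-z_i)\le k\eta n .
\]
Jensen's inequality gives $\sum_iz_i^k\le n\int_0^1e^{-kt}dt=\alpha(k)n$.
\end{proof}

Below we use the estimate $1-(1-1/n)^s\le1-e^{-s/n}+\frac1{2n}$, valid for $s\le n$.

\paragraph{Integrality gap.}
Let $M=[n]^n$, and let $\A_i$ consist of the $n$ sets $\{u\in M:u_i=a\}$ with $a\in[n]$. Giving each of these sets weight $1/n$ is a feasible LP solution of value $n$. Sets of $s$ distinct agents cover a $1-(1-1/n)^s$ fraction of $M$. So the instance is $(1/n)$-overlapping, and part~1 follows by taking $n>k/\delta$.

\paragraph{Communication.}
Fix $n\ge\max\{2,2k/\delta\}$, and let $M=[p]\times\mathbb Z_n$. For $\ell\in[L]$ choose independent uniform maps $\pi_\ell:[p]\to\mathbb Z_n$, and put
\[
A_i^\ell=\{(u,\ i+\pi_\ell(u)):u\in[p]\}.
\]
For each $\ell$, the sets $A_1^\ell,\dots,A_n^\ell$ partition $M$ into equal parts.

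Suppose that $s$ agents choose sets with distinct indices $\ell$. The fraction of $M$ that they cover is an average of $p$ independent variables in $[0,1]$, each with mean $1-(1-1/n)^s$. By Hoeffding's inequality, it exceeds its mean by $\frac1{2n}$ with probability at most $e^{-p/(2n^2)}$. There are at most $(L+1)^n$ such choices. So for some $L=2^{\Omega(m)}$ we can fix the maps so that none of these deviations occurs.

In multiparty disjointness, player $i$ holds a set $I_i\subseteq[L]$, and the sets either have a common element or are pairwise disjoint. For fixed $n$, distinguishing the two cases with bounded error requires $\Omega(L)$ bits of randomized communication~\cite{AMS}. We may assume that the sets are nonempty. Let $\A_i=\{A_i^\ell:\ell\in I_i\}$.

If the sets $I_i$ have a common element, the optimal welfare is $n$. A protocol as in part~2 then obtains more than $(\alpha(k)+\delta/2)n$ with probability at least $\delta/2$. If they are pairwise disjoint, the instance is $(1/n)$-overlapping, and by Lemma~\ref{l:major} no allocation obtains that much. Repeating the protocol $O(1/\delta)$ times and announcing the agents' values thus solves disjointness. This proves part~2.

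\paragraph{NP-hardness.}
We use the following form of Feige's theorem on maximum coverage~\cite{Fei98}, due to Feige, Lov\'asz and Tetali~\cite{FLT} (see also~\cite{CD}). For every $\eta>0$, given a family $\A$ of subsets of an $m$-element set and an integer $n$, it is NP-hard to distinguish between two cases:
\begin{itemize}
\item some $n$ members of $\A$, each of size $m/n$, partition the ground set;
\item for every $s\le n$, any $s$ members of $\A$ cover at most $(1-(1-1/n)^s+\eta)m$ elements.
\end{itemize}
We may discard the members of other sizes. We may also assume $n\ge1/\eta$, since otherwise exhaustive search takes polynomial time. Create $n$ agents with $\A_i=\A$. For fixed $k$, the hypergraphs can be written down in polynomial time. In the first case the optimal welfare is $n$. In the second case the instance is $2\eta$-overlapping, so the welfare is at most $(\alpha(k)+2k\eta)n$. Taking $\eta<\delta/(2k)$ proves part~3. \qed

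\section{Upper bounds for functions of rank $k$}\label{a:upper}

\begin{lemma}\label{l:fbs}
Let $f$ be monotone of rank at most $k$, and let $U$ be a random set that contains each item with probability at most $\sigma$. Then $\E[f(M)-f(M\setminus U)]\le9k^2\sigma f(M)$.
\end{lemma}

\begin{proof}
Assume $f(M)=1$, and let $g(U)=1-f(M\setminus U)$. The multilinear extension of $g$ has degree at most $k$, maps $[0,1]^M$ into $[0,1]$, and vanishes at $0$. By continuity we may assume that $U$ is uniform on a list $U_1,\dots,U_N$. Let $L$ be the largest number of these sets that share an item. We may assume $L\ge1$, and it suffices to show that $\sum_sg(U_s)\le9k^2L$.

Let $d=\lceil\pi\sqrt L/2\rceil\le3\sqrt L$. With $T_d$ the Chebyshev polynomial, define
\[
P(u)=\tfrac12\Bigl(1-T_d\bigl(1-u(1-\cos(\pi/d))\bigr)\Bigr).
\]
Then $P(0)=0$ and $P(1)=1$. Also $P$ maps $[0,L]$ into $[0,1]$, because $L(1-\cos(\pi/d))\le2$.

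Select each index $s$ independently with probability $p$, and let $N_j$ count the selected sets that contain $j$. The function $H(p)=\E\,g((P(N_j))_{j\in M})$ is a polynomial of degree at most $kd$. It maps $[0,1]$ into $[0,1]$, and $H'(0)=\sum_sg(U_s)$. Markov's inequality for derivatives of polynomials gives $H'(0)\le(kd)^2\le9k^2L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Restrictions of $f$ are again monotone of rank at most $k$, so it suffices to construct an envelope on $M$. Assume $f(M)=1$. We construct a random nonempty set $e$ of at most $R=O(k^3\log m)$ items with $\Pr[e\subseteq T]\le f(T)$ for every $T$. The function $T\mapsto\Pr[e\subseteq T]$ is then an envelope of rank $R$. We combine two distributions.

First, Lemma~\ref{l:fbs} and the minimax theorem give a distribution $\mu$ on items such that
\[
\mu(M\setminus T)\ge\frac{1-f(T)}{9k^2}\qquad\text{for every }T .
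\]

Second, let $h$ be the hypergraph representation of $f$, and let $\nu$ choose a hyperedge $e'$ with probability proportional to $h(e')_+$. The normalizing sum is at least $f(M)=1$. For $e'\subseteq T$, inclusion--exclusion and monotonicity give $|h(e')|\le2^kf(T)$. There are at most $m^k$ hyperedges, so $\Pr_\nu[e'\subseteq T]\le\Gamma f(T)$ with $\Gamma=(2m)^k$.

Let $e$ be the union of two samples from $\nu$ and $D=\lceil9k^2(1+2\ln\Gamma)\rceil$ samples from $\mu$, all independent. Then $|e|\le2k+D=O(k^3\log m)$. Write $y=f(T)$. If $y\le\Gamma^{-2}$, the samples from $\nu$ give $\Pr[e\subseteq T]\le\Gamma^2y^2\le y$. Otherwise
\[
\ln(1/y)\le(1-y)(1+\ln(1/y))\le(1-y)(1+2\ln\Gamma),
\]
and the samples from $\mu$ give $\Pr[e\subseteq T]\le e^{-D(1-y)/(9k^2)}\le y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rank}]
Solve the configuration LP and let $\sigma=1/(18k^2)$. Independently, each agent $i$ requests the set $S$ with probability $\sigma x_{i,S}$, and keeps the requested items that nobody else requests. Given the request $S$, each of its items is lost with probability at most $\sigma$. By Lemma~\ref{l:fbs}, applied to the restriction of $v_i$ to $S$, the agent keeps expected value at least $v_i(S)/2$. So the expected welfare is at least $\sigma/2$ times the value of the LP.
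\end{proof}

\end{document}
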